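# Optimal Tile Complexity for Fuzzy-Temperature Fault-Tolerant Squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doty, Patitz, Reishus, Schweller and Summers assembled the $n\times n$ square with fuzzy-temperature fault tolerance from $O(\log n)$ tile types. They asked whether $O(\log n/\log\log n)$ types suffice. We prove that they do, which is optimal for almost all $n$. Our tile sets have a stronger property: every stable assembly, however it was formed, is part of the target square and is producible at temperature 2. We also answer their question about connectivity. For each fixed $\varepsilon>0$, the optimal bound is attainable with all but an $\varepsilon$ fraction of adjacent pairs bonded, whereas bonding every pair requires at least $(n-2)^2$ tile types.

## 1. Introduction

### 1.1 The model

We use the two-handed tile assembly model of [1]. Logarithms are base 2.

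A *tile type* is a non-rotatable unit square with a glue on each side. A glue has a label and a strength 0, 1 or 2. An *assembly* is a nonempty placement of tiles on $\mathbb Z^2$, considered up to translation. Adjacent tiles are *bonded* if their abutting glues are equal and have positive strength. We call bonds of strength 1 *weak* and bonds of strength 2 *strong*. An assembly is *$\tau$-stable* if every cut of its bond graph has total strength at least $\tau$. *Stable* means 2-stable.

At temperature $\tau$, single tiles are *producible*, and so is every $\tau$-stable union of two non-overlapping producible assemblies. An assembly is *terminal* if no producible assembly can attach to it. For a tile set $T$, [1] defines four sets:

- DP: the assemblies producible at temperature 2;
- DT: the terminal members of DP;
- PP: the assemblies producible at temperature 1;
- PS: the stable members of PP.

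The set $T$ is *(fuzzy-temperature) fault-tolerant for a shape $S$* if every member of DT has shape $S$ and every member of PS grows into DT at temperature 2. The latter means that it can grow into a terminal assembly, and every terminal assembly into which it can grow belongs to DT.

We prove a stronger property. Say that $T$ **forces** a finite stable assembly $A$ if every stable assembly $\alpha$ over $T$ satisfies the following:

1. $\alpha$ is a subassembly of $A$.
2. $\alpha$ is producible at temperature 2.
3. If $\alpha\ne A$, some producible assembly can attach to $\alpha$ at temperature 2.

Then $\mathrm{PS}=\mathrm{DP}$, $\mathrm{DT}=\{A\}$, and every maximal growth sequence from a stable assembly ends at $A$. In particular, $T$ is fault-tolerant for the shape of $A$.

### 1.2 Previous results

Without fault tolerance, $O(\log n/\log\log n)$ tile types suffice for the $n\times n$ square (Adleman, Cheng, Goel and Huang [2]). This is optimal for almost all $n$ (Rothemund and Winfree [3]). These results are for seeded assembly, and the same bounds hold for two-handed assembly at constant temperature; see [4].

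With fault tolerance, the best bound I know of is the $O(\log n)$ of Doty, Patitz, Reishus, Schweller and Summers [1]. In Section 6 of their paper they ask whether $O(\log n/\log\log n)$ is achievable. They also suggest that a fault-tolerant *full* square, with every adjacent pair bonded, is unlikely to be achievable, and they raise the possibility of more fully connected squares.

Smaller tile sets are known when other resources encode $n$. Examples are tiles with complicated shapes [5] and temperatures that grow with $n$ [4, 6], where Schweller recently obtained $O(\log^* n)$ types at temperature $16n$. Those results do not address fuzzy temperature.

### 1.3 New results

**Theorem 1.** For every $n\ge4$ and $0<\varepsilon\le1$, there is a set of
$$O\!\left(\varepsilon^{-2}\,\frac{\log n}{\log\log n}\right)$$
tile types that forces an $n\times n$ square in which at most an $\varepsilon$ fraction of adjacent pairs are unbonded. The same holds for the $n\times m$ rectangle whenever $c\,\varepsilon^{-1}\log n\le m\le n$. The constant $c$ and the implied constant are absolute.

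**Corollary 2.** The minimum size of a fault-tolerant tile set for the $n\times n$ square is $O(\log n/\log\log n)$ for all $n\ge4$, and $\Theta(\log n/\log\log n)$ for almost all $n$.

**Theorem 3.** If $n\ge 3$, $T$ is fault-tolerant for the $n\times n$ square, and DT contains a full square, then $|T|\ge(n-2)^2$.

Since $n^2$ types always suffice, full fault-tolerant squares have tile complexity $(1-o(1))n^2$.

### 1.4 Approach and credit

The usual optimal encodings [2, 7] store $\Theta(\log\log n)$ bits per tile type and unpack them starting from a seed. Here any stable portion of a computation can appear on its own, with guessed input, and it must still fit into the final square.

We first reduce the problem to one about trees of blocks (Sections 2 and 3). We then build a counter whose columns have height $\Theta(\log n)$ but use only $O(\log n/\log\log n)$ types (Sections 4 and 5). Different segments of a column share their types. On entering a shared segment, the column writes a return address in bumps and dents, and on leaving it reads the address back. We arrange that *every* address is valid. An assembly that starts inside a segment can therefore never make a wrong guess.

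The comb of counters, and the use of two weak bonds joined by a path through the bumps, come from [1]. Zig-zag counters come from [3]. Reading bits geometrically along a single path appears in [5, 8]. Sharing prefixes to unpack short strings is related to [7]. The new ingredients are the general reduction of Lemma 5 and the seedless compression of Lemma 6. I make no attempt to optimize the constants, which are very large.

## 2. Plans

A *node type* assigns one of the following roles to each side of a square:

- blank;
- an *in-port* or an *out-port*, carrying a label;
- a *reader* or a *writer*, carrying a colour in $\{1,\dots,50\}$.

There is at most one in-port, at most one reader and at most one writer. A reader must lie on a side perpendicular to the in-port's side. A writer must lie on a side perpendicular to that of a designated out-port. In each case the coloured side and the port are called *partners*.

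A *tree* over a set of node types is a finite rooted tree in which every node has a type and a position in $\mathbb Z^2$. Each edge joins an out-port of the parent to the in-port of the child. These two ports have the same label and face each other from adjacent positions. No port is used twice. We do not require different nodes to have different positions. A *path* is a tree in which each node has at most one child.

A tree is *legal* if the following holds. Whenever the writer of a node $u$ faces the reader of a node $v$, and $v$ descends from $u$ through that writer's partner port, the two colours agree.

A **plan** is a finite set of node types together with a tree $\Pi$ over it, such that:

- **(P1)** The nodes of $\Pi$ have distinct positions. Every port in $\Pi$ is used. Every writer faces a reader of the same colour, and conversely.
- **(P2)** No path with at least one edge, legal or not, has the same type and the same position at its two ends.
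- **(P3)** Every legal tree is a translate of a subtree of $\Pi$.

Here a subtree is any connected part of $\Pi$. The *size* of a plan is its number of types. A set of nodes of $\Pi$ is *recognizable* if no type occurs both inside and outside it.

By (P1), every side facing an empty position is blank. Reflections of plans are plans.

**Lemma 4 (grafting).** Let $\Pi_1,\Pi_2$ be plans with disjoint types and labels. Let $X$ be a nonempty recognizable set of nodes of $\Pi_1$ whose side $d$ is blank, and suppose the opposite side of the root of $\Pi_2$ is blank. Give the types in $X$ an out-port on side $d$ with one fresh label, and give the root type of $\Pi_2$ the matching in-port. Attach a copy of $\Pi_2$ at every node of $X$. If all positions are distinct, the result is a plan.

*Proof.* (P1) is immediate. No edge leads from a type of $\Pi_2$ to a type of $\Pi_1$, so (P2) is inherited.

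For (P3), a legal tree using only types of $\Pi_2$ embeds in any copy of $\Pi_2$. Any other legal tree consists of a legal tree over the types of $\Pi_1$, with legal trees over the types of $\Pi_2$ attached through the new ports. Embed the first part in $\Pi_1$.

Each attached tree starts with the root type of $\Pi_2$. This type occurs only once in $\Pi_2$, since it was the only type without an in-port. Hence each attached tree embeds, root to root, in the copy of $\Pi_2$ attached to the image of its parent. ∎

## 3. From plans to tiles

**Lemma 5.** Suppose a plan of size $K$ fills an $n'\times m'$ rectangle, and its bottom row and right column are recognizable. Let $s=2r+1$ with $r\ge56$, and let $0\le u,v<s$. Then a set of at most $4s^2K$ tile types forces an $(sn'+u)\times(sm'+v)$ rectangle in which an $O(1/s)$ fraction of adjacent pairs are unbonded.

### 3.1 Construction

**Pieces.** We associate a polyomino $P_t$ with each node type $t$. Start from the cells $[-r,r]^2$. Cells along a horizontal side are indexed by their $x$-coordinate, and cells along a vertical side by their $y$-coordinate.

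- For a reader of colour $c$, remove the two boundary cells of that side with indices $c,c+1$.
- For a writer of colour $c$, add the two cells just outside that side with indices $c,c+1$.

For types in the right column, also extend the square $u$ units to the east. For types in the bottom row, extend it $v$ units to the south. The corner type becomes an $(s+u)\times(s+v)$ rectangle. Only blank sides are moved in this way.

By (P1) and recognizability, the pieces placed at $s$ times the positions of the nodes of $\Pi$ partition the required rectangle.

**Hooks.** Each port receives a path of cells called its *hook*. For a west port without a partner, the hook is the polygonal path
$$(-r,-1)\to(-r+2,-1)\to(-r+2,1)\to(-r,1).$$
For a west port whose partner is the south side, it is
$$\begin{aligned}
(-r,-1)&\to(-r,-r)\to(r-3,-r)\to(r-3,-r+2)\\
&\to(-r+2,-r+2)\to(-r+2,1)\to(-r,1).
\end{aligned}$$
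The other cases are obtained by symmetries of the square. The two endpoints of a hook are its *terminals*. They always have indices $\pm1$ on the port's side.

Next we modify the hook according to the colour $c$ of its partner.

- At a writer, replace the step between boundary cells $c$ and $c+1$ by a detour through the two added cells.
- At a reader, replace the two removed cells by the four cells one layer inward with indices $c-1,\dots,c+2$.

There is room for these detours because $c+2<r-3$.

Finally, join the centre $(0,0)$ to each hook by a straight *spoke*. For a west port, the spoke ends at $(-r+2,0)$. The schematic shows a west in-port with a south reader, and an east out-port with a north writer.

```
                 ┌─┐
        ┌────────┘ └───────┐
        └───────────────┐  │
                        │  │
   ●──┐                 │  ●
      ├────────o────────┤          o  centre
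   ●  │                 └──●       ●  terminal
   │  │
   │  └───────────────┐
   │            ┌───┐ │
   └────────────┘   └─┘
```

Divide the outer three layers of $[-r,r]^2$ into four $3\times3$ corners and four side zones. Apart from its two added cells, a hook uses only the zones of its port and partner and the corner between them. So different hooks are disjoint. Except for their ends, the spokes lie in $[-r+3,r-3]^2$, and they meet only at the centre.

The centre, spokes and hooks therefore form a tree, which we call the *skeleton*.

**Glues.** Define a graph $G_t$ on the cells of $P_t$. It contains the skeleton edges. For each connected component of the non-skeleton cells, it also contains all grid edges inside the component and exactly one grid edge from the component to the skeleton. Thus $G_t$ is connected, and every simple path between skeleton cells stays in the skeleton.

Create one tile type for each pair $(t,z)$ with $z\in P_t$. Give every edge of every $G_t$ its own strength-2 glue. Give the outward side of each terminal a strength-1 glue labelled $(g,d,\pm1)$. Here $g$ is the port's label, $d$ is the direction from parent to child, and $\pm1$ is the terminal's index. All other glues have strength 0. This uses at most $4s^2K$ tile types.

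The construction has two properties that we use below.

- **(H1)** A simple path in $G_t$ between the two terminals of one port is that port's entire hook. A simple path between terminals of different ports contains the centre.
- **(H2)** If a writer faces a reader of a different colour in the adjacent block, the hooks of their partner ports overlap.

For (H2), let the colours be $c\ne c'$. The writer's hook occupies cells $c,c+1$ in the boundary layer of the reader's block. The reader's hook occupies all cells $1,\dots,51$ of that layer except $c',c'+1$. These sets intersect.

Let $A$ be the assembly of all the pieces of $\Pi$. A cut of $A$ either splits a piece, and so cuts a strong bond, or separates a parent piece from a child piece, and so cuts two weak bonds. Hence $A$ is stable.

An unbonded adjacent pair in $A$ either contains a skeleton cell or lies in two different pieces. There are $O(s)$ such pairs per piece, so their fraction is $O(1/s)$.

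### 3.2 Proof that the tile set forces $A$

Let $\alpha$ be any stable assembly, not assumed finite. The *home* of a tile of type $(t,z)$ at position $p$ is $p-z$. A *fragment* is a connected component of $\alpha$ under strong bonds.

All tiles of a fragment have the same node type $t$ and the same home, so the fragment is a partial copy of $P_t$. A weak bond joins an out-port terminal to a matching in-port terminal, and it shifts the home by $s$ in the port's direction. After a translation, all homes lie in $s\mathbb Z^2$.

A *ring* is a cycle consisting of two complete hooks and the two weak bonds between their terminals.

**Claim.** Every simple cycle of the bond graph that contains a weak bond is a ring.

*Proof.* Delete the weak bonds from the cycle. Each tile has at most one weak glue, so every remaining segment joins two distinct terminals of one fragment. By (H1), a segment is either an entire hook, or it joins different ports and passes through its home position.

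Suppose some segment is a hook. Its two weak bonds lead to the two terminal positions on one side of a neighbouring block. If these positions belong to the same segment, that segment is a hook and the cycle is a ring. Otherwise they belong to two different segments with the same home. Neither is a hook, since a hook ending at one of these positions also ends at the other. So both pass through their common home, contradicting simplicity.

Suppose instead that no segment is a hook. Then each segment has at most one end at an in-port. Each weak bond has exactly one end at an in-port, and there are as many weak bonds as segments. So every segment has one in-port end and one out-port end. Going around the cycle gives a path of node types that returns to its initial type and position. This contradicts (P2). ∎

Since $\alpha$ is stable, no weak bond is a bridge. Hence every weak bond lies in a ring. That ring is unique, because a terminal determines its hook.

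Form the connected multigraph whose vertices are the fragments and whose edges are the rings. A cycle in this multigraph would lift to a simple cycle of the bond graph using just one weak bond from each of its rings. The Claim excludes this, so the multigraph is acyclic.

Each fragment has at most one incoming ring. Therefore every finite connected part of the multigraph is a tree in the sense of Section 2, with positions given by homes divided by $s$.

Each such tree is legal. Indeed, suppose one node descends from another through the partner port of the latter's writer. Then the ancestor's hook at that port and the descendant's in-port hook both belong to rings, so both are complete. If the writer faces the descendant's reader, (H2) forces the colours to agree.

By (P3), all these trees have at most $|\Pi|$ nodes. So the whole multigraph is finite and is a subtree of $\Pi$. We now check the three conditions for forcing.

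1. Each fragment lies in the corresponding piece of $A$, and different fragments lie in different pieces. So $\alpha$ is a subassembly of $A$.
2. Each fragment can be built tile by tile using strong bonds. The fragments can then be joined one at a time along the tree, each by two weak bonds. So $\alpha$ is producible at temperature 2.
3. Let $\alpha\neq A$. If some fragment is incomplete, a missing tile of its piece can attach by a strong bond. Otherwise the subtree is proper, and the complete piece of a neighbouring node of $\Pi$ can attach by two weak bonds.

This proves Lemma 5. ∎

## 4. Compressed columns

Fix a set of 24 *states*. A *record* is a quadruple $(q,c,c',q')$. Here $q$ and $q'$ are its initial and final states, and each of $c,c'$ is a colour or blank. The number $R$ of possible records is an absolute constant.

Let $h$ be odd, and let $E_0,\dots,E_{h-1}$ be nonempty sets of records. A *run* is a sequence $\rho=(e_0,\dots,e_{h-1})$ with $e_i\in E_i$, in which each record's final state is the next record's initial state. We call $(E_i)$ a *program* if:

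- every member of every $E_i$ is the $i$th record of some run; and
- non-blank colours occur only for even $i$ with $0<i<h-1$.

In a program, every compatible sequence $e_i,\dots,e_j$ extends to a run. To see this, prepend the beginning of a run through $e_i$ and append the end of a run through $e_j$.

We represent a run $\rho$ by a path $\mathrm{Col}(\rho)$ filling $[0,w)\times[0,h)$. It starts at $(0,0)$, traverses even rows eastward and odd rows westward, and ends at $(w-1,h-1)$. A node's $x$-coordinate in its column is its *offset*.

If $e_i=(q,c,c',q')$, then row $i$ has a reader of colour $c$ on its west end and a writer of colour $c'$ on its east end. Blank entries give blank sides. All other outward sides of the column are blank.

**Lemma 6.** Let $h$ be odd and sufficiently large, and let $\log h\le w\le6\log h$. For every program, the paths $\mathrm{Col}(\rho)$ can be given types, $O(h/\log h)$ in total over all runs, so that:

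- **(a)** Inside each column, writers and readers face each other in pairs of equal colour.
- **(b)** The type at offset $x$ in row $i$ depends only on $(i,x,e_i)$. It determines $x$, $e_i$ and the direction of the row. Types used in row $0$ or row $h-1$ occur in no other row. A port label determines the offsets and row directions at both ends of its edge.
- **(c)** Every legal path over these types is a translate of a subpath of some $\mathrm{Col}(\rho)$.

*Proof.* **Grouping the rows.** Put $C=2^R$, and let $b$ be the largest even integer with $(2C)^b\le\sqrt h$. Then $b=\Theta(\log h)$, and $2\le b\le w-2$ for large $h$.

Starting at row 1, divide rows $1,\dots,h-2$ into consecutive *blocks* of $b$ rows, with fewer than $b$ rows left over. Number the rows inside a block by $\ell=0,\dots,b-1$. Every block starts at an odd row. So its first row runs west, its last row runs east, and the path enters and leaves it at offset $w-1$.

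Two blocks are *equivalent* if they have the same sequence of record sets. There are at most $C^b$ equivalence classes. In each class, form as many disjoint *groups* of exactly $2^b$ blocks as possible. Within each group $G$, assign the *addresses* $a\in\{0,1\}^b$ bijectively to the blocks.

A row that is not in a grouped block is *plain*. There are at most $b\sqrt h+b+1$ plain rows, and they include rows $0$ and $h-1$.

**Address colours.** Associate the bits $a_1,\dots,a_b$, in order, with the offsets $w-1-b,\dots,w-2$. In the block with address $a$, consider the node in local row $\ell$ at the offset of $a_j$. It has a south reader of colour $a_j$ if $\ell>0$, and a north writer of colour $a_j$ if $\ell<b-1$. Two of the 50 colours are used to represent bits.

Let $\mu_x(a)$ be the prefix of $a$ consisting of the bits at offsets at most $x$. In the first and last rows of a block, we call $\mu_x(a)$ the *memory* at offset $x$.

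**Labels.** The edges of $\mathrm{Col}(\rho)$ are labelled as follows. Labels from different lines of the table are distinct, and $q$ denotes the state between the two rows concerned.

| Edge | Label |
|---|---|
| Between offsets $x,x+1$ in plain row $i$, with record $e$ | $(i,x,e)$ |
| Between offsets $x,x+1$ in row $\ell\in\{0,b-1\}$ of block $(G,a)$, with record $e$ | $(G,\ell,x,e,\mu_x(a))$ |
| The same, for $0<\ell<b-1$ | $(G,\ell,x,e)$ |
| From row $\ell-1$ to row $\ell$ inside a block of $G$ | $(G,\ell,q)$ |
| Any other edge, from row $i-1$ to row $i$ | $(i,q)$ |

Edges of the last kind are called *absolute*.

This specifies all node types. They satisfy the partner rules of Section 2: address colours are on horizontal sides of nodes whose ports face east and west, while a record's reader or writer is partnered with the port by which the path enters or leaves the row. Properties (a) and (b) follow from the definitions.

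The type of a node in a grouped block is determined by $(G,\ell,x,e)$ together with:

- its memory, if it is in the first or last row;
- its own address bit, if it has one, in any other row.

This includes the two nodes incident with absolute edges. Their memory is the entire address, which together with $G$ determines the absolute row number.

**Counting types.** A plain row uses $O(w)$ types. In one group, the middle rows use $O(bw)$ types in total. The first and last rows use
$$O\Big(\sum_{x=0}^{w-1}2^{|\mu_x|}\Big)=O(w+2^b)$$
types. There are at most $h/(b2^b)$ groups, and $2^b=h^{\Omega(1)}$. The total is therefore
$$O\Big(wb\sqrt h+\frac{h}{b2^b}(bw+2^b)\Big)=O(h/\log h).$$

**Proof of (c).** Cut a legal path at its absolute edges. The labels force each resulting part either to stay in one plain row, or to follow a contiguous portion of the block pattern of one group $G$. They also force the record to be constant along each row, and consecutive records to have matching states.

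We show that a part belonging to $G$ agrees with a single address.

*Case 1: the part meets only one row.* If this is a middle row, choose any address having the bits that the part displays. If it is a first or last row, choose any address extending the memory of the eastmost node. The labels force all the other memories in the part to be prefixes of that one.

*Case 2: the part meets at least two rows.* At any address offset, the nodes of the part lie in consecutive rows. By legality they all carry the same bit. Define $a$ by these bits, choosing arbitrarily at offsets that the part does not visit.

If the part meets the first row of the block, it continues to that row's west end. If it meets the last row, it entered that row at the west end. In either row, each bit in a node's memory is therefore displayed as a colour by that node or by a node of the part further west. So all memories agree with $a$.

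In both cases **$G$ has a block with the chosen address**, because all $2^b$ addresses are used. Assign the part to that block. Its records belong to the correct sets $E_i$, because all blocks of $G$ are equivalent.

If the part is incident with an absolute edge, the incident node remembers the whole address. The row number in that edge's label therefore agrees with the assigned block. For plain parts this agreement is immediate.

So successive parts are assigned to successive rows of one column. Their records form a compatible sequence, which extends to a run $\rho$. The given path is then a subpath of $\mathrm{Col}(\rho)$. ∎

Reflecting top to bottom gives *downward* columns, which run from the northwest corner to the southeast corner. Since $h$ is odd, their rows at even heights still run east.

## 5. Strips of exact length

**Lemma 7.** Let $h$ be sufficiently large, put $k=\lfloor(h-3)/2\rfloor$, and let $8\log h\le L\le2^k$. There is a plan of size $O(h/\log h)$ that fills $[0,L)\times[0,h)$ and has its root at $(0,0)$. Its left column, bottom row, top row and node $(L-1,0)$ are each recognizable.

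If $p\ge4\log h$ is a power of two dividing $L$, we can also make the set $\{(x,h-1):p\mid x\}$ recognizable.

*Proof.* First suppose $h$ is odd, so that $h=2k+3$. Let $w$ be the least power of two with $w\ge\log h$. Put
$$N=\lfloor L/(2w)\rfloor-1,\qquad w^*=w+(L\bmod 2w).$$
Then $1\le N<2^k$, $\;w\le w^*<6\log h$, and $L=w^*+(2N+1)w$. If $p$ is given, write $p=2^{\nu+1}w$ with $\nu\ge0$. Otherwise put $\nu=0$.

**States.** For $0\le z<2^k$, let $z_j$ denote bit $j$ of $z$, with bit 0 least significant. For $0\le j\le k$, let the state $\sigma_j(z)$ record:

1. whether $z\bmod2^j=0$;
2. whether $z\bmod2^j=2^j-1$;
3. the sign of $(z\bmod2^j)-(N\bmod2^j)$;
4. whether $z\bmod2^{\min(j,\nu)}=0$.

There are at most 24 states. The following facts are immediate.

- The state $\sigma_j(z)$ depends only on $z\bmod2^j$. In particular, $\sigma_0$ is constant.
- For fixed $j$, the pair $\kappa_j(z)=(\sigma_j(z),z_j)$ determines both $\sigma_{j+1}(z)$ and bit $j$ of $z+1$.
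- The state $\sigma_k(z)$ determines whether $z=0$, how $z$ compares with $N$, and whether $2^\nu\mid z$.

We use the remaining 48 colours for the values of $\kappa_j$.

**Columns.** For $0\le z\le N$ we define an upward column $U(z)$ and a downward column $D(z)$.

For $0\le j<k$, the row at height $2j+2$ is *data row $j$*. In both columns it has state $\sigma_j(z)$ below it and state $\sigma_{j+1}(z)$ above it. Every other row keeps the state unchanged and has a record with blank colours. The colours in data row $j$ are:

| Column | West reader | East writer |
|---|---|---|
| $U(z)$ | $z_j$ (blank if $z=0$) | $\kappa_j(z)$ |
| $D(z)$ | $\kappa_j(z)$ | $(z+1)_j$ (blank if $z=N$) |

Split these columns into four families:
$$\{U(0)\},\qquad\{U(z):1\le z\le N\},\qquad\{D(z):0\le z<N\},\qquad\{D(N)\}.$$
For each family, the sets of records occurring in each row, listed in the direction of travel, form a program.

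This program has no runs other than the columns of the family. Read from the bottom, any run starts at $\sigma_0$, spells the bits of some $z<2^k$, and follows the deterministic transitions to $\sigma_k(z)$. That top state also occurs for some member of the family. Since $\sigma_k$ determines membership in each of the four ranges, $z$ is in the family's range.

Apply Lemma 6 to the four programs, with disjoint labels. Use width $w^*$ for $U(0)$ and width $w$ for the others. This gives $O(h/\log h)$ types.

Let $\Pi$ be the path formed, from west to east, by
$$U(0),\ D(0),\ U(1),\ D(1),\ \dots,\ U(N),\ D(N).$$
Consecutive columns are connected by new eastward edges, called *joints*.

- The *top joint* from $U(z)$ to $D(z)$ has label $(\mathrm{top},\sigma_k(z))$.
- The *bottom joint* from $D(z)$ to $U(z+1)$ has the fixed label $\mathrm{bottom}$.

Each added port is determined by the type that receives it, so the number of types does not change. Property (P1) holds by the table and Lemma 6(a).

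**Property (P2).** Along any path, the quantity "$x$-position minus offset" is unchanged by edges other than joints, and it strictly increases at a joint. So a path that returns to its initial type and position contains no joint, and stays in one family. All vertical edges of one family point the same way, so the path contains no vertical edge. It then moves in a single horizontal direction and cannot return.

**Property (P3).** Every type has at most one out-port, so every tree is a path. Cut a legal path at its joints. By Lemma 6(c), each part is a subpath of some column of $\Pi$. If there is only one part, we are done.

Consider consecutive parts $P$ and $P'$. Joint ports occur only at the ends of columns. Hence $P$ is a suffix of some column $X$, and $P'$ is a prefix of some column $Y$. We prove:

> $(\ast)$ If $P$ meets at least as many rows as $P'$, then $P'$ is a prefix of the successor of $X$ in $\Pi$. If $P'$ meets at least as many rows as $P$, then $P$ is a suffix of the predecessor of $Y$ in $\Pi$.

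Call a row *common* if both parts meet it. The common rows form an interval starting at the joint. Data rows run east. So in each common data row, the suffix $P$ contains the east writer and the prefix $P'$ contains the west reader. These face each other, and by legality their colours agree.

*At a top joint*, write $X=U(z)$ and $Y=D(z')$. The joint's label gives $\sigma_k(z)=\sigma_k(z')$. Thus $U(z)$ and $U(z')$ are in the same family, and so are $D(z)$ and $D(z')$. The colours give $\kappa_j(z)=\kappa_j(z')$ in each common data row.

These values determine all records in the common rows. Indeed, the state in a non-data row is either $\sigma_k$ or is contained in the $\kappa_j$ of the next data row above. By Lemma 6(b), $D(z)$ and $D(z')$ have the same types in the common rows, and so do $U(z)$ and $U(z')$. This gives $(\ast)$.

*At a bottom joint*, write $X=D(z)$ and $Y=U(z')$, where $z<N$ and $z'\ge1$. Let the common data rows be $0,\dots,j-1$, where possibly $j=0$. Their colours give
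$$z+1\equiv z'\pmod{2^j}.$$
Within a family, the records in the common rows depend only on the column's value modulo $2^j$. So $U(z+1)$ and $U(z')$ have the same types in those rows, and so do $D(z)$ and $D(z'-1)$. Again $(\ast)$ follows.

If the path has two parts, place one that meets the most rows in its column, and apply $(\ast)$. If it has more parts, every interior part is a complete column. Place one interior part in $\Pi$ and apply $(\ast)$ repeatedly in both directions. This proves (P3).

**Recognizability.** By Lemma 6(b), a type determines its family, its offset, and whether it lies in the top or bottom row. This handles the left column, the top and bottom rows, and the last node $(L-1,0)$.

If $p\mid L$, then $w^*=w$ and $U(z)$ begins at $x=2wz$. The nodes $(x,h-1)$ with $p\mid x$ are therefore the top-left nodes of the columns $U(z)$ with $2^\nu\mid z$. Their types determine $\sigma_k(z)$, so this set is recognizable.

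**Even heights.** If $h$ is even, build the plan of height $h-1$, which has the same $k$. For each type in its top row, use Lemma 4 to graft a separate one-node plan onto that type's north side. The size at most doubles. Each new type determines the type below it, so all the required sets are recognizable. ∎

## 6. Proof of Theorem 1

Choose an odd $s\ge113$ with $s=\Theta(1/\varepsilon)$, large enough that the unbonded fraction in Lemma 5 is at most $\varepsilon$. For the square, put $m=n$. Let $n'=\lfloor n/s\rfloor$ and $m'=\lfloor m/s\rfloor$.

If $n'$ is below a suitable absolute constant, use one tile type per position and a unique strong glue for each adjacent pair. These $O(s^2)$ types force a fully bonded rectangle. So assume that $n'$ is large.

Let $p$ be the least power of two with $p\ge2\log n'+4$. Then $2p\le m'\le n'$. For squares this holds because $n'$ is large, and for rectangles it holds if $c$ is large enough. Write
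$$n'=ap+W,\qquad a\ge1,\qquad p\le W<2p.$$

Take three plans from Lemma 7, with disjoint labels:

| Plan | Length $L$ | Height $h$ |
|---|---|---|
| Spine, with $\{(x,p-1):p\mid x\}$ recognizable | $ap$ | $p$ |
| Tooth | $m'-p$ | $p$ |
| End strip | $m'$ | $W$ |

The lemma applies to each of them, because
$$8\log h\le p\le L\le n'\le2^{(p-4)/2}\le2^{\lfloor(h-3)/2\rfloor}.$$

Reflect the tooth and the end strip in the line $y=x$. They become vertical, and their roots remain at their southwest corners. Now apply Lemma 4 twice.

1. Graft the tooth onto the north sides of the spine nodes $(jp,p-1)$, for $0\le j<a$. The copies fill $[0,ap)\times[p,m')$.
2. Graft the end strip onto the east side of the spine node $(ap-1,0)$. It fills $[ap,n')\times[0,m')$.

The result is a plan filling the $n'\times m'$ rectangle. Its size is
$$O(p/\log p)=O(\log n/\log\log n).$$

Its right column is the reflected top row of the end strip. Its bottom row consists of the spine's bottom row and the reflected left column of the end strip. Both sets are recognizable.

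Apply Lemma 5 with $u=n-sn'$ and $v=m-sm'$. The resulting tile set has $O(s^2\log n/\log\log n)$ types and forces an $n\times m$ rectangle with the required fraction of bonded pairs. ∎

## 7. Lower bounds

**Proof of Corollary 2.** The upper bound is Theorem 1 with $\varepsilon=1$. The lower bound is the standard counting argument of [3], which we include for completeness.

A set of at most $t$ tile types uses at most $4t$ glue labels. Up to renaming labels, there are at most $(8t+1)^{4t}$ such sets. Each is fault-tolerant for at most one size of square.

For large $M$ and $t=\lfloor\log M/(5\log\log M)\rfloor$, this count is at most $(\log M)^{4t}\le M^{4/5}$. So all but $M^{4/5}$ of the integers $n\le M$ require more than $t$ tile types. ∎

**Proof of Theorem 3.** Let $A\in\mathrm{DT}$ be a full square on $[1,n]^2$. Suppose two distinct interior positions $p=(p_1,p_2)$ and $q=(q_1,q_2)$ hold the same tile type. Exchanging them if necessary, we may assume that $q_1>p_1$ or $q_2>p_2$.

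Let $\alpha$ be the restriction of $A$ to $[1,q_1]\times[1,q_2]$. Let $\beta$ be the restriction of $A$ to $[p_1,n]\times[p_2,n]$, translated by $q-p$. These two rectangles share only the position $q$, where they have the same tile type. So their union $\gamma$ is an assembly.

Both rectangles are fully bonded and have both side lengths at least 2. Each is therefore 2-edge-connected. They share a tile, so $\gamma$ is 2-edge-connected and hence stable. Since $\gamma$ is finite and connected, it can be built one tile at a time at temperature 1. Thus $\gamma\in\mathrm{PS}$.

But $\gamma$ has width $n+q_1-p_1$ and height $n+q_2-p_2$, and one of these exceeds $n$. So $\gamma$ cannot grow into an $n\times n$ square, contradicting fault tolerance. Hence all $(n-2)^2$ interior tiles have different types. ∎
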